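\documentclass[11pt]{article}

\usepackage[top=3cm, left=2.5cm, right=2.5cm, bottom=3.3cm]{geometry}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Static Permutation Mastermind takes between\\ \(0.84\,n\log n\) and \(1.592\,n\log n\) Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Static Permutation Mastermind, a hidden permutation of \([n]\) must be recovered from its numbers of agreements with permutations that are chosen in advance. Larcher, Martinsson and Steger showed that \(28\,n\log n\) queries suffice, while the entropy bound shows that \((0.766\ldots-o(1))\,n\log n\) are needed. We prove that for large \(n\) the optimum lies between \(0.84\,n\log n\) and \(1.592\,n\log n\). In particular, the entropy bound is not attained. We also show that it is attained as soon as a small probability of failure is allowed, which determines the leading constant for randomised strategies exactly.
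\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game of Mastermind, \emph{Codemaker} hides a codeword of \(n\) pegs, each having one of \(k\) colours. \emph{Codebreaker} tries to learn it by submitting queries of the same form. We consider black-peg answers, which report the number of positions in which the query agrees with the codeword. Since Knuth's analysis of the commercial game~\cite{knuth}, many versions have been studied. Two distinctions matter here:
\begin{enumerate}[label=(\roman*)]
	\item a strategy is \emph{static} if all its queries are fixed before any answer is given, and \emph{adaptive} otherwise;
	\item the \emph{classical} game allows colours to be repeated, whereas in the \emph{permutation} game \(k=n\) and both the codeword and the queries are permutations of \([n]\).
\end{enumerate}

Random queries have been the main tool for the static game since the work of Erd\H{o}s and R\'enyi~\cite{er} on coin weighing, which corresponds to \(k=2\). Chv\'atal~\cite{chvatal} used them to find the order of the query complexity for \(k\le n^{1-\eps}\). For fixed \(k\) the leading constant is known as well: Jiang and Polyanskii~\cite{jp} showed that the answer is \((2+o(1))n/\log_k n\), which matches the entropy bound. For \(k=n\), the classical game takes \(\Theta(n\log n)\) static queries, see Doerr, Doerr, Sp\"ohel and Thomas~\cite{ddst}. It takes \(\Theta(n)\) adaptive queries, by a theorem of Martinsson and Su~\cite{ms}.

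We turn to the static permutation game. A set of queries \emph{identifies} a codeword if no other codeword receives the same answers. Let \(S(n)\) be the least number of queries that identify every codeword. Glazik, J\"ager, Schiemann and Srivastav~\cite{gjss} proved that \(S(n)=\Omega(n\log n)\) and \(S(n)=O(n^{1.525})\). Larcher, Martinsson and Steger~\cite{lms} then settled the order of magnitude by showing that \(S(n)\le 28\,n\log n\) for large \(n\); all logarithms are natural. To our knowledge their bound has not been improved, and it is the one used in the recent work of Subercaseaux~\cite{sub}.

The natural candidate for the leading constant comes from entropy. If the codeword is uniformly random, then each answer is asymptotically Poisson with mean \(1\). This distribution has entropy
\[
	h = 1+\frac1e\sum_{k\ge2}\frac{\log k!}{k!}=1.3048\ldots,
\]
so \(S(n)\ge(1/h-o(1))\,n\log n\), where \(1/h=0.7663\ldots\). This leaves a factor of more than \(36\) between the two bounds. We reduce it to less than \(1.9\), and show that \(1/h\) is not the right constant.

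\begin{theorem}
	\label{thm:main}
	For all sufficiently large \(n\),
	\[
		0.84\,n\log n< S(n)\le 1.592\,n\log n .
	\]
\end{theorem}

The entropy bound fails to be tight only because \emph{every} codeword has to be identified. For \(0<\eta<1\), let \(S_\eta(n)\) be the least number of queries that identify at least \(\eta\, n!\) codewords. Codebreaker can relabel the colours at random, so \(S_\eta(n)\) is also the number of queries needed by a randomised static strategy that identifies each codeword with probability at least \(\eta\).

\begin{theorem}
	\label{thm:random}
	For every fixed \(0<\eta<1\) we have \(S_\eta(n)=(1/h+o(1))\,n\log n\). Moreover, for fixed \(c>1/h\), any given codeword is identified with probability \(1-o(1)\) by \(c\,n\log n\) independent uniformly random queries.
\end{theorem}

As in~\cite{lms}, our upper bounds use random queries and a union bound that is split according to the number of positions involved. For Theorem~\ref{thm:main} we add a second, much smaller batch of queries, aimed at the position--colour pairs that the first batch tested too rarely. That uneven coverage is costly is known from group testing, see Johnson, Aldridge and Scarlett~\cite{jas}. Theorem~\ref{thm:random} combines a typicality argument, of the kind surveyed in~\cite{ajs}, with the blowing-up method of Ahlswede, G\'acs and K\"orner~\cite{agk}.

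The lower bound in Theorem~\ref{thm:main} uses a random walk on a weighted analogue of a Kikuchi graph. Guruswami, Kothari and Manohar~\cite{gkm} used walks in such graphs to find short even covers in hypergraphs; see~\cite{hkm,bknpw,sh} for later work. In our setting the hyperedges have logarithmic size, constant factors in the length of the walk matter, and the steps must use distinct positions and distinct colours. We handle this with an entropy argument.

We do not determine the limit of \(S(n)/(n\log n)\), nor do we show that it exists. Also, unlike the proof in~\cite{lms}, our proofs do not give an efficient algorithm for reconstructing the codeword. Table~\ref{tab:summary} collects the bounds.

\begin{table}[H]
	\begin{center}
		\begin{tabular}{ l | c | c }
			& Lower bound & Upper bound\\
			\hline
			All codewords, previously & \(0.766\ldots\) (entropy, cf.~\cite{gjss}) & \(28\)~\cite{lms}\\
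			All codewords, Theorem~\ref{thm:main} & \(0.84\) & \(1.592\)\\
			\hline
			An \(\eta\)-fraction, Theorem~\ref{thm:random} & \(1/h=0.766\ldots\) & \(1/h=0.766\ldots\)
		\end{tabular}
	\end{center}
	\caption{Bounds on the coefficient of \(n\log n\) in Static Permutation Mastermind.\label{tab:summary}}
\end{table}

\section{Proof of the Upper Bound}
\label{sec:upper}

Throughout, \(n\) is large and rounding is ignored. We write \((x)_k=x(x-1)\cdots(x-k+1)\), and \(H\) denotes Shannon entropy. A \emph{cell} is a pair \((i,j)\in[n]^2\), with \emph{row} \(i\) and \emph{column} \(j\). A \emph{matching} is a set of cells, no two of which share a row or a column. We regard a permutation \(\sigma\) as the matching \(\{(i,\sigma(i)):i\in[n]\}\), so the answer to a query \(q\) is \(|q\cap\sigma|\).

A \emph{difference of size} \(s\ge1\) is a pair \((A,B)\) of disjoint matchings of size \(s\) that occupy the same rows and the same columns. There are at most \(\binom ns^2 s!^2\le n^{2s}\) of them. A query \(q\) \emph{separates} \((A,B)\) if \(|q\cap A|\ne|q\cap B|\). Two codewords \(\sigma\ne\tau\) receive different answers to \(q\) exactly when \(q\) separates \((\sigma\setminus\tau,\tau\setminus\sigma)\). So we need a set of queries that separates all differences.

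A difference is harder to separate if its cells lie in few queries. With random queries such cells exist, but they are rare, and any sparse set of cells can be dealt with at negligible cost. The next two lemmas make this precise. We call \(F\subseteq[n]^2\) \emph{sparse} if the largest number of its cells in a row or column is \(o(n)\).

\begin{lemma}
	\label{lem:first}
	There are a constant \(\delta>0\), a sparse set \(F\), and \(1.5915\,n\log n\) queries which separate every difference \((A,B)\) with \(|A\cap F|\le\delta|A|\).
\end{lemma}

\begin{lemma}
	\label{lem:second}
	Let \(\delta,\eps\in(0,1)\) be fixed and let \(F\) be sparse. There are \(\eps\, n\log n\) queries which separate every difference \((A,B)\) with \(|A\cap F|\ge\delta|A|\).
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
	Take the queries from Lemma~\ref{lem:first}. Add those from Lemma~\ref{lem:second}, applied with the same \(F\) and \(\delta\) and with \(\eps=0.0005\). Together they separate every difference.
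\end{proof}

Both lemmas rest on a Poisson approximation. Let \(\lambda\colon[n]^2\to[1,\Lambda]\), where \(\Lambda\) is a constant. We say that a random permutation \(q\) has \emph{intensity} \(\lambda\) if for every fixed \(t\), uniformly over matchings \(T\) of size \(t\),
\[
	\Pr(T\subseteq q)=(1+o(1))\prod_{a\in T}\frac{\lambda(a)}{n}.
\]
A uniformly random permutation has intensity \(1\). Given a difference \((A,B)\) of size \(s\), we always write
\[
	\alpha=\frac sn,\qquad X=|q\cap A|,\qquad Y=|q\cap B|,\qquad
	\lambda_A=\sum_{a\in A}\frac{\lambda(a)}n,\qquad \lambda_B=\sum_{a\in B}\frac{\lambda(a)}n .
\]
To prove an asymptotic estimate uniformly over all differences, it suffices by compactness to prove it along every sequence of differences for which \(\alpha\), \(\lambda_A\) and \(\lambda_B\) converge. We use this repeatedly.

\begin{claim}
	\label{clm:poisson}
	If \(q\) has intensity \(\lambda\), then uniformly over all differences:
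	\begin{enumerate}[label=(\roman*)]
		\item \((X,Y)\) is at total variation distance \(o(1)\) from a pair of independent Poisson variables with means \(\lambda_A\) and \(\lambda_B\);
		\item \(\Pr(X=Y)\le 1-(1-o(1))(\lambda_A+\lambda_B)+O(\alpha^2)\).
	\end{enumerate}
\end{claim}

\begin{proof}
	Fix \(k\) and \(l\). Each cell of \(A\cup B\) shares a row or column with only two others. So all but \(O(n^{k+l-1})\) of the tuples in \(A^k\times B^l\) consist of distinct cells that form a matching. Hence \(\E[(X)_k(Y)_l]=\lambda_A^k\lambda_B^l+o(1)\), and (i) follows by the method of moments.

	For (ii), put \(N=X+Y\). Then
	\[
		\Pr(X\ne Y)\ge\Pr(N=1)\ge\E N-\E (N)_2=(1-o(1))(\lambda_A+\lambda_B)-O(\alpha^2).\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
	Define
	\[
		I(x)=\sum_{k\ge0}\frac{x^k}{k!^2},\qquad z=\frac53,\qquad \kappa=2-\log I(z).
	\]
	Summing the series gives \(I(z)<3.5041\), so \(\kappa+\log z>1.2568\). With \(c=1.5915\), we may therefore fix \(\delta\in(0,1)\) such that
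	\begin{equation}
		\label{eq:delta}
		c\left(\kappa+(1-\delta)^2\log z\right)>2 .
	\end{equation}

	\begin{claim}
		\label{clm:tilt}
		For a uniformly random permutation \(q\), uniformly over all differences,
		\[
			\E\left[z^X\ind_{X=Y}\right]\le e^{-(\kappa-o(1))\alpha}.
		\]
	\end{claim}

	\begin{proof}
		We may assume that \(\alpha\to\alpha_0\). For all \(k\le s\) we have
		\begin{equation}
			\label{eq:tail}
			\Pr(X\ge k)\le\binom sk\frac1{(n)_k}\le\frac{\alpha^k}{k!}.
		\end{equation}
		Suppose that \(\alpha_0>0\). By~\eqref{eq:tail} the variables \(z^X\) are uniformly integrable. So by Claim~\ref{clm:poisson}(i) the expectation tends to \(e^{-2\alpha_0}I(\alpha_0^2z)\). The identity
		\[
			I(x^2z)=\frac1{2\pi}\int_0^{2\pi}e^{2x\sqrt z\cos\theta}\,d\theta
		\]
		and H\"older's inequality show that \(x\mapsto\log I(x^2z)\) is convex. This function vanishes at \(0\), so \(\log I(\alpha_0^2z)\le\alpha_0\log I(z)\), as required.

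		Suppose that \(\alpha_0=0\). By Claim~\ref{clm:poisson}(ii) and~\eqref{eq:tail}, the expectation is at most
		\[
			\Pr(X=Y)+z\,\E[XY]+\sum_{k\ge2}z^k\Pr(X\ge k)\le1-(2-o(1))\alpha+O(\alpha^2).
		\]
		This suffices, since \(\kappa<2\).
	\end{proof}

	Choose \(m=c\,n\log n\) queries \(q_1,\dots,q_m\) independently and uniformly at random. Let \(F\) be the set of cells that lie in fewer than \((1-\delta)m/n\) of them.

	We first show that \(F\) is sparse. Put \(\gamma=\delta^2/2\) and \(k=n^{1-\gamma/2}\). The number of queries that meet \(k\) given cells of one row or column is binomial with mean \(km/n\). By Chernoff's bound, these cells all lie in \(F\) with probability at most \(e^{-\gamma km/n}\le n^{-\gamma k}\). So the probability that some row or column contains \(k\) cells of \(F\) is at most
	\[
		2n\binom nk n^{-\gamma k}\le 2n\left(e\,n^{-\gamma/2}\right)^k=o(1).
	\]

	Now fix a difference \((A,B)\) of size \(s\), and put \(X_r=|q_r\cap A|\) and \(Y_r=|q_r\cap B|\). If \(|A\cap F|\le\delta s\), then \(\sum_rX_r\ge(1-\delta)^2\alpha m\). By Claim~\ref{clm:tilt}, the probability that this happens and that no query separates \((A,B)\) is at most
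	\[
		z^{-(1-\delta)^2\alpha m}\;\E\prod_{r=1}^m z^{X_r}\ind_{X_r=Y_r}
		\le n^{-sc\,(\kappa+(1-\delta)^2\log z-o(1))}.
	\]
	By~\eqref{eq:delta}, the sum of this bound over all \(s\ge1\) and the at most \(n^{2s}\) differences of size \(s\) is \(o(1)\). So the queries have the required properties with probability \(1-o(1)\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
	Put \(K=3/\eps\), and let \(u(x)=-\log\max_k\Pr(\Po(x)=k)\). The function \(u\) is non-decreasing, because adding an independent variable cannot increase the largest point probability. It equals \(x\) for \(x\le1\), and it tends to infinity. Fix \(x_0\ge1\) with \(u(x_0)\ge K\), and put \(M=Kx_0/\delta\). Then
	\begin{equation}
		\label{eq:u}
		u(M\delta\alpha)\ge K\alpha\qquad\text{for all }0<\alpha\le1.
	\end{equation}
	Indeed, the left side is at least \(u(K\alpha)=K\alpha\) if \(\alpha\le1/K\), and at least \(u(x_0)\ge K\) otherwise.

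	Let \(D=o(n)\) bound the number of cells of \(F\) in a row or column. We generate a random permutation \(q\) as follows. Each row independently \emph{proposes} at most one cell, and each of its cells in \(F\) is proposed with probability \(M/n\). We keep those proposals that are alone in their column. We then extend the resulting matching to a permutation uniformly at random.

	\begin{claim}
		\label{clm:planted}
		The permutation \(q\) has intensity \(1+M\ind_F\).
	\end{claim}

	\begin{proof}
		Let \(T\) be a matching of fixed size \(t\), and let \(T'\subseteq T\cap F\). Consider the event that the cells of \(T'\) are kept and those of \(T\setminus T'\) are added by the extension. These events partition the event \(T\subseteq q\). So it suffices to show that each has probability \((1+o(1))(M/n)^{|T'|}n^{-|T\setminus T'|}\).

		All cells of \(T'\) are proposed with probability \((M/n)^{|T'|}\); condition on this. With probability \(1-O(D/n)\), no further proposal lies in a row or column of \(T\). In that case \(T'\) is kept, and the extension adds \(T\setminus T'\) with probability at least \(n^{-|T\setminus T'|}\). In the other direction, Chernoff's bound shows that with probability \(1-o(n^{-t})\) there are at most \(t+2MD+\sqrt n=o(n)\) proposals. In that case the extension adds \(T\setminus T'\) with probability at most \((1+o(1))n^{-|T\setminus T'|}\).
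	\end{proof}

	If \(|A\cap F|\ge\delta|A|\), then \(\lambda_A\ge M\delta\alpha\). We deduce that, uniformly over these differences,
	\[
		\Pr(X=Y)\le e^{-(K-o(1))\alpha}.
	\]
	If \(\alpha\to0\), this follows from Claim~\ref{clm:poisson}(ii), as \(M\delta\ge K\). If \(\alpha\) has a positive limit, then Claim~\ref{clm:poisson}(i) gives \(\Pr(X=Y)\le e^{-u(\lambda_A)}+o(1)\), and we apply~\eqref{eq:u}.

	Hence \(\eps\,n\log n\) independent copies of \(q\) all fail to separate a given such difference of size \(s\) with probability at most \(n^{-(3-o(1))s}\). The sum of this bound over all differences is \(o(1)\).
\end{proof}

\section{Proof of the Lower Bound}
\label{sec:lower}

Suppose for a contradiction that \(q_1,\dots,q_m\) identify every codeword, where \(m=0.84\,n\log n\). A smaller set of queries can be padded to this size. For a cell \(a\), let \(v_a\in\{0,1\}^m\) be the indicator vector of \(\{r:a\in q_r\}\), and let \(w(a)\) be the size of this set. The vector of answers for \(\sigma\) is then \(\sum_{a\in\sigma}v_a\). Each query contains exactly one cell of each row and of each column, so:
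\begin{equation}
	\label{eq:partition}
	\text{the supports of the vectors \(v_a\) in any one row or column partition \([m]\).}
\end{equation}

The entropy bound considers sums of vectors \(v_a\). We allow subtraction as well, so that cells can cancel each other. A \emph{signed matching} is a matching \(M\) with a partition \(M=M^+\cup M^-\). Its \emph{sum} is \(\sum_{a\in M^+}v_a-\sum_{a\in M^-}v_a\). Its \emph{shape} records the set of rows and the set of columns of each of \(M^+\) and \(M^-\). There are at most \(9^n\) shapes.

\begin{lemma}
	\label{lem:signed}
	A signed matching is determined by its shape and its sum.
\end{lemma}

\begin{proof}
	Let \(M\) and \(N\) have the same shape and sum. Then \(M^+\cup N^-\) and \(N^+\cup M^-\) are matchings on the same rows and columns. Complete both to permutations by adding the same cells. The two permutations receive the same answers, so they are equal. Hence \(M^+=N^+\) and \(M^-=N^-\).
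\end{proof}

We will build a random signed matching one cell at a time, keeping a shifted version of its sum in a small set of states. Put \(\Omega=\{-2,\dots,2\}^m\) and \(\nu=\mu^{\otimes m}\), where
\[
	\bigl(\mu(-2),\mu(-1),\mu(0),\mu(1),\mu(2)\bigr)=\frac1{435}\,(1,36,361,36,1).
\]
Define
\[
	\rho=\sum_{k=-2}^1\sqrt{\mu(k)\mu(k+1)}=\frac{16}{29},\qquad b=\log\frac1\rho .
\]
Then \(b=0.59470\ldots\) and \(H(\mu)=0.59512\ldots\), so
\begin{equation}
	\label{eq:numbers}
	H(\mu)+b<1.19 .
\end{equation}

The idea is as follows. A free choice of a cell in a row has entropy \(\log n\). Keeping the state distributed as \(\nu\) will cost only about \(b\,w(a)\) of this, or \(bm\) over all rows. The final state has entropy \(mH(\mu)\), and by Lemma~\ref{lem:signed} it nearly determines all the choices. This leads to \(n\log n-bm\le mH(\mu)\), up to small errors.

To make this precise, fix \(\eps=10^{-5}\) and define the \emph{gain} of a cell by
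\[
	g(a)=\max\{0,\ (1-2\eps)\log n-b\,w(a)\}.
\]

\begin{lemma}
	\label{lem:step}
	For every row \(i\) and every set \(V\) of at least \(\eps n\) columns there is a random rule, the \emph{\((i,V)\)-step}, with the following properties. Given a state \(y\in\Omega\), its \emph{outcome} \(X\) is either to stay at \(y\), or a \emph{move} \((j,\pm)\) with \(j\in V\), which leads to the state \(y\pm v_{(i,j)}\in\Omega\). Furthermore:
	\begin{enumerate}[label=(\roman*)]
		\item if \(y\) has law \(\nu\), then so does the new state;
		\item if \(y\) has law \(\nu\), then \(H(X\mid y)\ge\frac{1-\eps}{|V|}\sum_{j\in V}g(i,j)\);
		\item for all \(y\in\Omega\) and \(j\in V\), we have \(\sum_{i=1}^n\Pr(\text{the \((i,V)\)-step from \(y\) uses column \(j\)})\le2/\eps\).
	\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:step} at the end of the section. To apply it, we need the transportation inequality of Marton~\cite{marton}. It states that if \(\nu\) is a product measure on \(m\) finite coordinates and \(\nu'\) is any probability measure on the same space, then the two can be coupled so that their expected Hamming distance is at most \(\sqrt{m\,D(\nu'\,\|\,\nu)/2}\). Here \(D\) denotes relative entropy.

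\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
	Let \(T=(1-\eps)n\), and let \(R=(i_1,\dots,i_T)\) be the first \(T\) rows in a uniformly random order. We run a walk of \(T\) steps from an independent state \(Y_{\rm start}\) with law \(\nu\). The steps are divided into \(O(1)\) \emph{rounds} of at most \(\eps^3n\) consecutive steps.

	At the beginning of a round, let \(U\) be the set of rows not yet processed, and let \(V\) be the set of columns not used by any earlier move. Both have size at least \(\eps n\), and both stay fixed during the round. At time \(t\) we perform the \((i_t,V)\)-step, and we call its outcome \(X_t\).

	Between rounds we correct the state so that the following holds:
	\begin{equation}
		\label{eq:invariant}
		\text{at the beginning of each round, the state has law \(\nu\) conditionally on \((U,V)\).}
	\end{equation}
	This is true for the first round. Suppose that it is true for some round. Given \(U\), the order of the remaining rows is independent of the past. So by Lemma~\ref{lem:step}(i), at every time in the round the state has law \(\nu\) conditionally on \((U,V)\) and the rows of the round. In particular, the state \(Y\) at the end of the round has law \(\nu\).

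	Let \(Z\) be the pair \((U,V)\) for the next round, and let \(\nu_Z\) be the conditional law of \(Y\) given \(Z\). As \(Z\) takes at most \(4^n\) values,
	\[
		\E\,D(\nu_Z\,\|\,\nu)=H(Y)-H(Y\mid Z)\le n\log4 .
	\]
	Using Marton's coupling of \(\nu_Z\) and \(\nu\), we generate from \((Y,Z)\) and fresh randomness a state \(Y'\) whose conditional law given \(Z\) is \(\nu\). The next round starts from \(Y'\), which restores~\eqref{eq:invariant}.

	By Jensen's inequality, the \emph{correction} \(Y'-Y\in\{-4,\dots,4\}^m\) has at most \(\sqrt{mn}=o(m)\) non-zero entries in expectation. By subadditivity and concavity of entropy, its entropy is therefore \(o(m)\). Let \(C\) be the list of all corrections, and let \(Y_{\rm end}\) be the state after the last step. We have
	\begin{equation}
		\label{eq:CY}
		H(C)=o(m),\qquad H(Y_{\rm end})=mH(\mu).
	\end{equation}
	We now bound the quantity
	\[
		\mathcal H=H(X_1,\dots,X_T,C\mid R,Y_{\rm start})
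	\]
	from both sides.

	\begin{claim}
		\label{clm:large}
		\(\mathcal H\ge(1-4\eps)\,n\log n-bm-2n\).
	\end{claim}

	\begin{proof}
		Apply the chain rule in chronological order, and drop the terms for the corrections. Together, \(R\), \(Y_{\rm start}\) and the outcomes and corrections before time \(t\) determine \(V\) and the current state \(y\). Given all of them, \(X_t\) is the outcome of an \((i_t,V)\)-step from \(y\). Moreover, \(y\) has law \(\nu\) given \((i_t,V)\), and \(i_t\) is uniform on \(U\) given \((U,V)\). By Lemma~\ref{lem:step}(ii), the term for \(X_t\) is therefore at least
		\begin{equation}
			\label{eq:term}
			(1-\eps)\,\E\Biggl[\frac1{|U||V|}\sum_{i\in U}\sum_{j\in V}g(i,j)\Biggr]
			\ge(1-\eps)\,\E\Biggl[\min_{j\in[n]}\frac1{|U|}\sum_{i\in U}g(i,j)\Biggr].
		\end{equation}

		By~\eqref{eq:partition}, the average gain in each column is at least \(\bar g=(1-2\eps)\log n-bm/n\). Gains lie in \([0,\log n]\), and \(U\) is a uniformly random set of prescribed size at least \(\eps n\). By Hoeffding's inequality for sampling without replacement~\cite{hoeffding}, the minimum in~\eqref{eq:term} is less than \(\bar g-1\) with probability at most \(n\exp(-2\eps n/\log^2n)\). So its expectation is at least \(\bar g-2\). Summing over \(t\) and using \(\bar g\le\log n\), we obtain
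		\[
			\mathcal H\ge(1-\eps)^2n(\bar g-2)\ge n\bar g-2\eps n\log n-2n.\qedhere
		\]
	\end{proof}

	\begin{claim}
		\label{clm:small}
		\(\mathcal H\le mH(\mu)+(2\eps+o(1))\,n\log n\).
	\end{claim}

	\begin{proof}
		Call a move a \emph{repeat} if its column was already used in the same round. Given the first \(t-1\) rows and the walk before step \(t\), the row \(i_t\) is uniform among at least \(\eps n\) rows. By Lemma~\ref{lem:step}(iii), step \(t\) then uses any given column with probability at most \(2/(\eps^2n)\). At most \(\eps^3n\) columns have been used in the round, so step \(t\) is a repeat with probability at most \(2\eps\). Let \(L\) record the times and the outcomes of all repeats. Then
		\[
			H(L)\le T\log2+2\eps T\log(2n)\le2\eps n\log n+O(n).
		\]

		The moves that are not repeats form a signed matching \(M\). The vector \(Y_{\rm end}-Y_{\rm start}\) equals the sum of \(M\), plus the contributions of the repeats and the corrections. So once \(R\) and \(Y_{\rm start}\) are given, the triple \((Y_{\rm end},C,L)\) determines the sum of \(M\). Together with the shape of \(M\), it determines \(M\) by Lemma~\ref{lem:signed}, and hence all of \(X_1,\dots,X_T\). Thus
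		\[
			\mathcal H\le H(Y_{\rm end})+H(C)+H(L)+n\log9,
		\]
		and the claim follows from~\eqref{eq:CY}.
	\end{proof}

	The two claims and~\eqref{eq:numbers} give
	\[
		1-6\eps-o(1)\le\frac{(H(\mu)+b)\,m}{n\log n}<1.19\cdot0.84=0.9996 .
	\]
	Since \(\eps=10^{-5}\), this is a contradiction for large \(n\).
\end{proof}

It remains to construct the steps.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
	Call a cell \(a\) \emph{usable} if \(g(a)>0\). An \emph{\(a\)-edge} is a pair of states \((y,y+v_a)\). Its \emph{flow} is
	\[
		\varphi_a(y)=\rho^{-w(a)}\sqrt{\nu(y)\,\nu(y+v_a)} .
	\]
	The flows of the \(a\)-edges form a probability distribution under which the coordinates of \(y\) are independent. Those in the support of \(v_a\) have law \(J(k)=\sqrt{\mu(k)\mu(k+1)}/\rho\), and the others have law \(\mu\). Call an \(a\)-edge \emph{balanced} if
	\[
		\left|\log\frac{\nu(y+v_a)}{\nu(y)}\right|\le2\eps\log n .
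	\]

	\begin{claim}
		\label{clm:balanced}
		If \(a\) is usable, then the balanced \(a\)-edges have total flow \(1-O(1/\log n)\). Each of them satisfies
		\[
			\varphi_a(y)\le n^{1-\eps}e^{-g(a)}\min\{\nu(y),\nu(y+v_a)\}.
		\]
	\end{claim}

	\begin{proof}
		Under \(\varphi_a\), the logarithm above is a sum of \(w(a)\le(\log n)/b\) independent copies of the bounded variable \(\log(\mu(k+1)/\mu(k))\), where \(k\) has law \(J\). The map \(k\mapsto-k-1\) preserves \(J\) and changes the sign of this variable, so its mean is zero. Chebyshev's inequality gives the first assertion. The second holds because \(\rho^{-w(a)}n^\eps=n^{1-\eps}e^{-g(a)}\).
	\end{proof}

	For each usable cell \(a\) and each balanced \(a\)-edge \((y,y+v_a)\), set
	\[
		f_a^+(y)=\frac{\varphi_a(y)}{\nu(y)},\qquad f_a^-(y+v_a)=\frac{\varphi_a(y)}{\nu(y+v_a)} .
	\]
	Set all other values of \(f_a^\pm\) to \(0\), and put \(f_a=(f_a^++f_a^-)/2\). Call a state \(y\) \emph{admissible} if
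	\[
		\sum_{j\in V}f_{(i,j)}(y)\le(1+\eps)|V|\quad\text{for all rows }i,
		\qquad
		\sum_{i=1}^nf_{(i,j)}(y)\le2n\quad\text{for all columns }j .
	\]

	\begin{claim}
		\label{clm:admissible}
		The inadmissible states have \(\nu\)-measure at most \(2n\exp(-\eps^3n^\eps/3)\).
	\end{claim}

	\begin{proof}
		The function \(f_a\) depends only on the coordinates in the support of \(v_a\). By~\eqref{eq:partition}, the terms of each of the \(2n\) sums are therefore independent under \(\nu\). They have mean at most \(1\), and by Claim~\ref{clm:balanced} they lie in \([0,n^{1-\eps}]\). Apply Chernoff's bound to each sum, using \(|V|\ge\eps n\).
	\end{proof}

	The \((i,V)\)-step from \(y\) is defined as follows. For \(j\in V\) and \(a=(i,j)\), it makes the move \((j,\pm)\) with probability
	\begin{equation}
		\label{eq:kernel}
		\frac{f_a^\pm(y)}{2(1+\eps)|V|},
	\end{equation}
	provided that \(y\) and \(y\pm v_a\) are both admissible states. With the remaining probability it stays at \(y\). The row condition in the definition of admissibility ensures that the move probabilities sum to at most \(1\). The column condition gives (iii).

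	Suppose that \(y\) has law \(\nu\), and let \(a=(i,j)\) be usable with \(j\in V\). A balanced \(a\)-edge with admissible ends is traversed in either direction with the same probability, namely its flow divided by \(2(1+\eps)|V|\). No other edges are traversed. So the step is reversible with respect to \(\nu\), which gives (i).

	By Claims~\ref{clm:balanced} and~\ref{clm:admissible}, the balanced \(a\)-edges with admissible ends have total flow at least
	\[
		1-O(1/\log n)-2n^{1-\eps}\cdot2n\exp(-\eps^3n^\eps/3)=1-o(1).
	\]
	Hence the step uses column \(j\) with probability at least \((1-\eps)/|V|\). On the other hand, Claim~\ref{clm:balanced} shows that~\eqref{eq:kernel} is at most \(n^{1-\eps}e^{-g(a)}/(\eps n)\le e^{-g(a)}\) for every \(y\). Therefore
	\[
		H(X\mid y)=\E\log\frac1{\Pr(X\mid y)}\ge\sum_{j\in V}\Pr(\text{column \(j\) is used})\,g(i,j)\ge\frac{1-\eps}{|V|}\sum_{j\in V}g(i,j),
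	\]
	which is (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}
\label{sec:random}

We return to the notation of Section~\ref{sec:upper}. The codeword is now fixed in advance, so the union bound runs over at most \(n^s\) differences of size \(s\), rather than \(n^{2s}\). We need one property of the Poisson distribution, whose proof we postpone.

\begin{claim}
	\label{clm:concave}
	For \(0<\alpha\le1\) we have \(H(\Po(\alpha))\ge\alpha h\).
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
	\emph{Upper bound.} Fix \(c>1/h\) and a codeword \(\sigma\). Choose \(m=c\,n\log n\) queries \(q_1,\dots,q_m\) independently and uniformly at random. We show that with probability \(1-o(1)\) they separate all differences \((A,B)\) with \(A\subseteq\sigma\). There are at most \(\binom ns s!\le n^s\) such differences of size \(s\).

	By Claim~\ref{clm:poisson}(ii), there is a constant \(\beta>0\) such that \(\Pr(X=Y)\le e^{-3\alpha/2}\) whenever \(\alpha\le\beta\). Since \(c>3/4\), the probability that some difference with \(\alpha\le\beta\) is not separated is at most \(\sum_{s\ge1}n^{s}n^{-3cs/2}=o(1)\).

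	For \(\alpha\ge\beta\), put \(\eps=(ch-1)\beta/(6c)\) and \(p_\alpha(k)=\Pr(\Po(\alpha)=k)\). The series for \(H(\Po(\alpha))\) converges uniformly on \([\beta,1]\), and each \(p_\alpha(k)\) is bounded away from \(0\) there. So by Claim~\ref{clm:concave} there is a constant \(\xi\in(0,1)\) such that \(\tilde p_\alpha(k)=\max\{p_\alpha(k),\xi\}\) satisfies
	\[
		\sum_{k\ge0}p_\alpha(k)\log\frac1{\tilde p_\alpha(k)}\ge\alpha h-\eps\qquad\text{for all }\alpha\in[\beta,1].
	\]
	Call a set \(A\subseteq\sigma\) of size \(\alpha n\ge\beta n\) \emph{typical} if
	\[
		\sum_{r=1}^m\log\frac1{\tilde p_\alpha(|q_r\cap A|)}\ge(\alpha h-2\eps)\,m .
	\]
	The summands are independent and bounded. By Claim~\ref{clm:poisson}(i), their mean is at least \(\alpha h-\eps-o(1)\). By Hoeffding's inequality, a given \(A\) fails to be typical with probability \(e^{-\Omega(m)}=o(2^{-n})\). So with probability \(1-o(1)\) all these sets are typical.

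	Claim~\ref{clm:poisson}(i) also gives
	\[
		\E\left[\frac{\ind_{X=Y}}{\tilde p_\alpha(X)}\right]=\sum_{k\ge0}\frac{p_\alpha(k)^2}{\tilde p_\alpha(k)}+o(1)\le e^{\eps}.
	\]
	Apply Markov's inequality to the product of this variable over the \(m\) queries. It shows that the probability that \(A\) is typical and \((A,B)\) is not separated is at most \(e^{-(\alpha h-3\eps)m}\). The sum over all differences with \(\alpha\ge\beta\) is at most
	\[
		\sum_{s\ge\beta n}n^{s}\,n^{-chs+3c\eps n}\le n\cdot n^{-(ch-1)\beta n/2}=o(1).
	\]
	Thus \(\sigma\) is identified with probability \(1-o(1)\). By symmetry, this probability is the same for all \(\sigma\). So some choice of the queries identifies \((1-o(1))\,n!\) codewords, and \(S_\eta(n)\le c\,n\log n\).

	\medskip
	\emph{Lower bound.} Suppose that \(m\) queries identify every codeword in a set \(G\) of size at least \(\eta\,n!\). Let \(\sigma\) be a uniformly random permutation, and let \(d\) be its Hamming distance to \(G\). Maurey's concentration inequality~\cite{maurey} states that, for an absolute constant \(c_0>0\) and all \(t\ge0\),
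	\[
		\Pr(\sigma\in G)\,\Pr(d\ge t)\le e^{-c_0t^2/n}.
	\]
	Hence \(\E d=O(\sqrt n)\). Let \(\sigma'\) be a nearest element of \(G\), chosen by a fixed rule. Let \(L\) list the triples \((i,\sigma(i),\sigma'(i))\) with \(\sigma(i)\ne\sigma'(i)\). Then
	\[
		H(L)\le\log(n+1)+3\,\E d\cdot\log n=o(n\log n).
	\]
	From \(L\) and the answers for \(\sigma\) we can compute the answers for \(\sigma'\). These determine \(\sigma'\), and then \(L\) determines \(\sigma\).

	Each answer is distributed as the number of fixed points of a random permutation. This number equals \(k\) with probability at most \(1/k!\), and the probability tends to \(e^{-1}/k!\). So each answer has entropy \(h+o(1)\), and
	\[
		\log n!=H(\sigma)\le(h+o(1))\,m+o(n\log n).
	\]
	Therefore \(m\ge(1/h-o(1))\,n\log n\).
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:concave}]
	If \(X\) has law \(\Po(\alpha)\), then \(H(X)=\alpha-\alpha\log\alpha+\E\log X!\). We differentiate twice, using \(\frac{d}{d\alpha}\E f(X)=\E[f(X+1)-f(X)]\), and obtain
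	\[
		\frac{d^2}{d\alpha^2}H(X)=-\frac1\alpha+\E\log\frac{X+2}{X+1}\le-\frac1\alpha+\E\frac1{X+1}=-\frac{e^{-\alpha}}\alpha<0 .
	\]
	So \(H(\Po(\alpha))\) is concave in \(\alpha\). It tends to \(0\) as \(\alpha\to0\) and equals \(h\) at \(\alpha=1\), which proves the claim.
\end{proof}

\end{document}
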